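\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ex}{\mathop{\mathbb{E}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bias}{\operatorname{bias}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Rank}{\textbf{Rank}}
\newcommand{\Columns}{\textbf{Columns}}
\newcommand{\Sample}{\textbf{Sample}}
\newcommand{\Weak}{\textbf{Weak}}
\newcommand{\Strong}{\textbf{Strong}}
\newcommand{\boldSection}[2]{\begin{center}\large\bfseries\S#1\ #2\end{center}}

\begin{document}

\begin{center}\Large\bfseries Polynomial bound for rank in terms of bias\\ on restricted alphabets\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
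Let $p$ be a prime and let $S$ be a non-empty subset of $\F_p$. Gowers and Karam showed that a polynomial of degree $d<p$ which is not equidistributed on $S^n$ agrees on $S^n$ with a polynomial of bounded rank. We remove the restriction on the degree and make the bound polynomial. Namely, for all $p$ and all $d\geq 2$, a polynomial of degree $d$ with bias at least $\epsilon$ on $S^n$ agrees there with a sum of at most $C\log^D(p/\epsilon)$ products of two polynomials of lower degree, where $C,D$ depend only on $p$ and $d$. The result extends to non-uniform product distributions. The main step is a sampling theorem. Every polynomial of bounded degree on $\F_p^n$ has a set of polylogarithmically many variables, in terms of the permitted error, such that its distribution barely changes however the other variables are fixed.
\end{abstract}

\boldSection{1}{Introduction}

We fix a prime $p$, and write $\F=\F_p$ and $\chi(a)=e^{2\pi i a/p}$. A \emph{grid} is a product $\Omega=S_1\times\dots\times S_n$ of non-empty subsets of $\F$, the basic example being the Boolean cube $\{0,1\}^n$. This paper compares two quantities attached to a polynomial whose variables are restricted to a grid. The first is analytic.

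\begin{defin}[Bias]
For a probability distribution $\mu$ on $\F^n$, the \emph{bias} of $P\colon\F^n\to\F$ is $\bias_\mu(P)=\big|\ex_{x\sim\mu}\chi(P(x))\big|$.
\end{defin}

The second is algebraic. It has to ignore polynomials that vanish on the grid, such as $\sum_i(x_i^2-x_i)$ on the cube.

\begin{defin}[Rank on a grid]
Let $d\geq2$ and let $P$ have degree at most $d$. The \emph{rank} $\rk_{d,\Omega}(P)$ is the least $r$ for which there are polynomials $Q_j,R_j$, $j\in[r]$, of degree less than $d$, with $\deg Q_j+\deg R_j\leq d$, such that
\[(\forall x\in\Omega)\qquad P(x)=\sum_{j\in[r]}Q_j(x)R_j(x).\]
\end{defin}

Rank is subadditive, and a polynomial of degree less than $d$ has rank at most 1.

For the uniform distribution on $\F^n$, Green and Tao~\cite{GT} proved that a biased polynomial of degree $d<p$ is a function of boundedly many polynomials of lower degree. Kaufman and Lovett~\cite{KL} removed the assumption $d<p$. For $d<p$, Mili\'cevi\'c~\cite{M} and Janzer~\cite{J} bounded the rank by a polynomial in the logarithm of the inverse bias, by comparing the partition and analytic ranks of multilinear forms. That comparison was made quasi-linear by Moshkovitz and Zhu~\cite{MZ} and linear by Chen and Ye~\cite{CY}.

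All of these arguments differentiate the polynomial in arbitrary directions, which cannot be done inside a grid. The general result for restricted variables is the following.

\begin{theorem}[Gowers and Karam~\cite{GK}]\label{gk}
Let $2\leq d<p$, let $\emptyset\neq S\subset\F$, and let $\mu$ be uniform on $S^n$. If $P$ has degree $d$ and $\bias_\mu(P)\geq\epsilon>0$, then $P$ agrees on $S^n$ with a polynomial whose rank is bounded in terms of $p,d,S$ and $\epsilon$.
\end{theorem}

Its proof passes to tensors and uses a theorem of Karam~\cite{Kar} on their restrictions to disjoint sets of indices. It leaves two questions. Can the assumption $d<p$ be removed, as in~\cite{KL}? Can the bound be made polynomial in $\log\epsilon^{-1}$, as in~\cite{M,J}? To our knowledge both have remained open, and we answer both. Call a product distribution $\mu=\mu_1\times\dots\times\mu_n$ \emph{$\alpha$-balanced} if each $\mu_i$ gives mass at least $\alpha$ to every point of its support.

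\begin{theorem}[Strong inverse theorem on grids - \Strong]\label{strong}
For every prime $p$, every $d\geq2$ and every $\alpha>0$, there are constants $C,D$ with the following property. Let $\mu$ be an $\alpha$-balanced product distribution on $\F^n$ with support $\Omega$. If $P$ has degree at most $d$ and $\bias_\mu(P)\geq\epsilon>0$, then
\[\rk_{d,\Omega}(P)\leq C\big(\log_p(p/\epsilon)\big)^D.\]
\end{theorem}

The uniform distribution on any grid is $1/p$-balanced, so in that case $C$ and $D$ depend only on $p$ and $d$. The polynomial $x_1x_2+\dots+x_{2m-1}x_{2m}$ has bias $p^{-m}$ and rank $m$ on $\F^{2m}$, so we must have $D\geq1$. We do not prove that $D=1$ suffices. In the special case of the uniform distribution on $\F^n$ with $d<p$, the bound that follows from~\cite{CY} is better than ours.

The range $d\geq p$ cannot be treated by looking at the tensor of top coefficients alone. For the elementary symmetric polynomial $e_p$, this tensor agrees off the diagonals with the all-ones tensor, which has rank one. Nevertheless $e_p$ has unbounded rank on $\{0,1\}^n$, by the Ramsey argument of Alon and Beigel~\cite{AB}. Indeed, boundedly many polynomials of degree less than $p$ become symmetric on a large subcube. There they depend only on the Hamming weight modulo $p$, while $e_p$ does not. Accordingly, we work with polynomials throughout. We take our strategy from~\cite{M}, but use no theorem about tensors.

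\bigskip
\noindent\textbf{1.1. Main results and overview of the argument}

\medskip
\noindent\textbf{Notation.} The letter $r$ denotes a positive integer. We write $\poly(r)$ for a quantity bounded by $Cr^D$, where $C,D$ depend only on $p$, on the degrees involved and, where it appears, on $\alpha$. The letters $V,V'$ denote spaces of the form $\F^N$, always with the uniform distribution. For a set $X$ of coordinates, $V_X$ is the subspace of vectors supported on $X$.

A map into $\F^r$ has \emph{degree at most $k$} if all its components do. Its fibres are called \emph{layers}. The common zero set of some polynomials is a \emph{variety}. Two distributions are \emph{$\delta$-close} if their total variation distance is at most $\delta$. For an exponent vector $M$, we write $x^M$ for the corresponding monomial and $|M|$ for its degree.

\medskip
\noindent\textbf{Results and outline.} We first prove three theorems about the whole space $V$, by a joint induction on the degree. Say that a set $X$ of coordinates is a \emph{$\delta$-sampler} for $f\colon V\to\F^r$ if the distribution of $f$ on \emph{every} coset of $V_X$ is $\delta$-close to its distribution on $V$.

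\begin{theorem}[Sampling by few coordinates - \Sample($k$)]\label{sample}
Every map $f\colon V\to\F^r$ of degree at most $k$ has a $p^{-r}$-sampler of size $\poly(r)$.
\end{theorem}

\begin{theorem}[Biased polynomials on the whole space - \Rank($k$)]\label{rank}
Let $k\geq1$. If $P\colon V\to\F$ has degree at most $k$ and $|\ex_x\chi(P(x))|\geq p^{-r}$, then $P$ is a function of $\poly(r)$ polynomials of degree less than $k$.
\end{theorem}

\begin{theorem}[Distribution along columns - \Columns($k$)]\label{columns}
Let $g\colon V\times V'\to\F^r$ have degree at most $k$. Then there are a map $\phi$ on $V$ of degree at most $k$ with $\poly(r)$ components, and a union $B$ of layers of $\phi$ of density at most $p^{-r}$, with the following property. If $x,x'\notin B$ and $\phi(x)=\phi(x')$, then the distributions of $g(x,\cdot)$ and $g(x',\cdot)$ are $p^{-r}$-close.
\end{theorem}

We may pad a map with zero components. Hence in Theorems~\ref{sample} and~\ref{columns} the error $p^{-r}$ can be replaced by $p^{-\poly(r)}$, and we do so freely.

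A sampler consists of coordinates, and for this reason it survives a change of alphabet. This leads to a weak form of Theorem~\ref{strong}, in which the alphabets are arbitrary finite sets. For a product set $\Omega$ and $X\subset[n]$, we write points as $(u,y)$, where $u\in\Omega_X=\prod_{i\in X}S_i$ and $y\in\Omega_{[n]\setminus X}$.

\begin{theorem}[Weak inverse theorem on grids - \Weak]\label{weak}
Let $\mu$ be an $\alpha$-balanced product distribution with support $\Omega=S_1\times\dots\times S_n$. Let $P\colon\Omega\to\F$ be a sum of functions that each depend on at most $d$ coordinates, and suppose that $|\ex_{x\sim\mu}\chi(P(x))|\geq p^{-r}$. Then there is $X\subset[n]$ of size $\poly(r)$ such that, for all $y,y'\in\Omega_{[n]\setminus X}$, if the function $P(\cdot,y)-P(\cdot,y')$ is constant on $\Omega_X$, then it is zero.
\end{theorem}

For a polynomial $P$, this produces a non-empty variety, defined by few polynomials of lower degree, on which $P$ is constant. The last ingredient is purely algebraic.

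\begin{theorem}[Nullstellensatz on grids]\label{null}
Let $d\geq2$ and $0\leq s<d$. Suppose that $P$ has degree at most $d$ and vanishes on a non-empty variety in a grid $\Omega$, defined by at most $r$ polynomials of degree at most $s$. Then $\rk_{d,\Omega}(P)\leq\poly(r)$.
\end{theorem}

The statements \Sample(0) and \Columns(0) are trivial. For $k\geq1$ we show that
\[\begin{split}
\Sample(k-1)&\implies\Rank(k),\\
\Rank(k)\land\Columns(k-1)&\implies\Columns(k),\\
\Rank(k)\land\Columns(k)\land\Sample(k-1)&\implies\Sample(k),
\end{split}\]
and then that $\Sample\implies\Weak\implies\Strong$. Theorem~\ref{null} is proved in the course of the last implication.

The organising idea is that of Mili\'cevi\'c~\cite{M}. To keep the bounds polynomial, one never makes a family of maps fully regular. One splits it once, into a structured subspace and a quasirandom remainder. The remainder is dealt with \emph{before} the structured part is replaced by many maps of lower order, so it does not have to be quasirandom with respect to them. We use this in Lemma~\ref{lower} and again in \S7. Theorem~\ref{columns} is a polynomial analogue of the theorem on dense columns in~\cite{M}, and the passage from a weak to a strong inverse theorem also follows that paper.

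Several other ideas are borrowed. Approximating a biased polynomial by a function of its derivatives is due to Bogdanov and Viola~\cite{BV}, and correcting such an approximation with cubes to Green and Tao~\cite{GT} and Kaufman and Lovett~\cite{KL}. Counting cubes with exactly one bad vertex, and passing to hyperplanes, come from low-degree testing~\cite{AKKLR,BKSSZ}. The use of a monomial of top degree in \S7 is in the spirit of Alon~\cite{Alon} and of Tardos and Barrington~\cite{TB}. Results related to Theorem~\ref{null}, for varieties of high rank in the whole space, were proved by Kazhdan and Ziegler~\cite{KZ} and Lampert and Ziegler~\cite{LZ}.

\boldSection{2}{Preliminaries}

Every function from a grid $\Omega$ to $\F$ is given by a unique \emph{reduced} polynomial, one of degree less than $|S_i|$ in each $x_i$. Reducing a polynomial does not increase its degree. The degree and the coefficients of a function on $\Omega$ are those of its reduced polynomial.

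\begin{lemma}\label{basic}
\textbf{(i)} A non-zero function $V\to\F$ of degree at most $k$ is non-zero on a set of density at least $2^{-k}$.

\textbf{(ii)} A non-empty layer of a map $\phi\colon V\to\F^r$ of degree at most $k$ contains a point with at most $rk(p-1)$ non-zero coordinates.
\end{lemma}

\begin{proof}
\textbf{(i):} Let $x^M$ be the lexicographically leading monomial. By induction on the number of variables, the density is at least $\prod_i(1-M_i/p)$. Now use $1-j/p\geq2^{-j}$ for integers $0\leq j<p$.

\textbf{(ii):} The indicator function $\prod_i\big(1-(\phi_i-c_i)^{p-1}\big)$ of the layer is non-zero and has degree at most $rk(p-1)$. Pick a monomial of its reduced polynomial, and set to zero all variables that do not occur in it. The result is still a non-zero function.
\end{proof}

We use the following facts without comment. Distinct values of $\chi$ are at distance at least $2\sin(\pi/p)\geq4/p$. If two distributions are $\delta$-close, then the means of a function with values in $[0,1]$ differ by at most $\delta$, and the means of a function with values in the unit disc differ by at most $2\delta$. Conversely, if the means of $z\mapsto\chi(\lambda\cdot z)$ under two distributions on $\F^r$ differ by at most $\delta$ for every $\lambda\in\F^r$, then the distributions are $\frac12p^r\delta$-close. Finally, if $X$ is a $\delta$-sampler for $f$, then averaging shows that the distribution of $f$ on any coset of any subspace containing $V_X$ is $\delta$-close to its distribution on $V$. In particular, supersets of $X$ are also $\delta$-samplers.

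For $h=(h_1,\dots,h_t)\in V^t$ and $a\in\F^t$, write $a\cdot h=\sum_ia_ih_i$.

\begin{lemma}\label{variance}
If $\psi\colon V\to\mathbb{C}$ is bounded by 1 and has mean $b$, then
\[\ex_{x,h}\Big|\ex_a\psi(x+a\cdot h)-b\Big|^2\leq p^{-t}\qquad\text{and}\qquad\ex_{x,h}\Big|\ex_a\psi(x+a\cdot h)\Big|^2\leq|b|^2+p^{-t}.\]
\end{lemma}

\begin{proof}
The $p^t$ points $x+a\cdot h$ are uniformly distributed and pairwise independent.
\end{proof}

Let $f\colon V\to\F^r$ have degree at most $k$. Expanding in powers of $a$, we get
\begin{equation}\label{taylor}
f(x+a\cdot h)=f(x)+\sum_{0<|M|\leq k}a^M\,\partial^Mf(x,h).
\end{equation}
Write $\partial_hf(x)$ for the list of all the coefficients $\partial^Mf(x,h)$. It has at most $r(t+1)^k$ components. It has degree at most $k$ in $(x,h)$, and degree \emph{less than} $k$ in $x$ when $h$ is fixed. By~\eqref{taylor}, for each $\lambda\in\F^r$,
\begin{equation}\label{phase}
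\ex_a\chi\big(\lambda\cdot f(x+a\cdot h)\big)=\chi\big(\lambda\cdot f(x)\big)\,w_\lambda\big(\partial_hf(x)\big),
\end{equation}
where the function $w_\lambda$ depends on neither $x$ nor $h$.

\boldSection{3}{$\Sample(k-1)\implies\Rank(k)$}

\begin{proof}
Put $b=\ex_x\chi(P(x))$, $m=2^{k+1}$ and $\delta=1/(8pm)$. Let $t$ be the least integer with $p^{2r+2-t}\leq\delta$, so that $t=2r+O(1)$.

We begin by approximating $P$. By Lemma~\ref{variance} and Markov's inequality, there is $h\in V^t$ such that
\[\Big|\ex_a\chi\big(P(x+a\cdot h)\big)-b\Big|<\frac{2|b|}{p}\]
for all $x$ outside a set of density at most $\delta$. Put $f=\partial_hP$, a map of degree less than $k$ with $\poly(r)$ components. For any $w\in\mathbb{C}$, there is at most one $c\in\F$ with $|\chi(c)w-b|<2|b|/p$, because the points $\chi(-c)b$ are at distance at least $4|b|/p$ from each other. Hence~\eqref{phase} gives a function $\Phi$ such that the set
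\[A=\{x\in V\colon P(x)\neq\Phi(f(x))\}\]
has density at most $\delta$.

Next, we show that $A$ is sparse on \emph{every} coset of a small coordinate subspace. Consider the map on $V^{k+2}$ given by
\[F(z,v_1,\dots,v_{k+1})=\big(f(z+\omega\cdot v)\big)_{\omega\in\{0,1\}^{k+1}}.\]
It has degree less than $k$ and $\poly(r)$ components, so by \Sample($k-1$) it has a $\delta$-sampler of size $\poly(r)$. After enlarging the sampler, we may assume that it consists of the same set $X$ of coordinates in each of the $k+2$ copies of $V$. Define
\[\Delta(z,v)=\sum_{\omega\in\{0,1\}^{k+1}}(-1)^{|\omega|}\,\Phi\big(f(z+\omega\cdot v)\big),\]
which is a function of $F(z,v)$. The same alternating sum with $P$ in place of $\Phi\circ f$ is identically zero. Thus $\Delta=0$ when none of the $m$ vertices $z+\omega\cdot v$ lies in $A$, and $\Delta\neq0$ when exactly one does. In particular, $\Delta\neq0$ with probability at most $m\delta$ on $V^{k+2}$.

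Let $W$ be a coset of a subspace $U\supset V_X$, and let $\nu=\nu(W)$ be the density of $A$ in $W$. Choose $(z,v)$ uniformly from $W\times U^{k+1}$, which is a coset of a subspace containing $V_X^{k+2}$. By the sampler property, $\Delta\neq0$ with probability at most $(m+1)\delta\leq2m\delta$. On the other hand, the $m$ vertices are uniform in $W$ and pairwise independent. So exactly one of them lies in $A$ with probability at least $m\nu-m^2\nu^2$. It follows that $\nu(1-m\nu)\leq2\delta$, and therefore
\begin{equation}\label{gap}
\nu(W)\leq\frac1{2m}\quad\implies\quad\nu(W)\leq4\delta.
\end{equation}
Given $x\in V$, take a chain of cosets $V=W_0\supset W_1\supset\dots\supset W_l=x+V_X$, each of codimension one in the previous one. We have $\nu(W_0)\leq4\delta$. If $\nu(W_j)\leq4\delta$, then $\nu(W_{j+1})\leq4p\delta=1/(2m)$, and~\eqref{gap} improves this to $\nu(W_{j+1})\leq4\delta$. Hence $\nu(x+V_X)\leq4\delta$ for every $x$.

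Finally, suppose that $f(x+u)=f(x'+u)$ for all $u\in V_X$. Then the polynomial $u\mapsto P(x+u)-P(x'+u)$ is non-zero on a subset of $V_X$ of density at most $8\delta<2^{-k}$. By Lemma~\ref{basic}\textbf{(i)} it is zero, and so $P(x)=P(x')$. Thus $P(x)$ is determined by the coefficients of $f(x+u)$ as a polynomial in $u\in V_X$. There are $\poly(r)$ of these, and each is a polynomial in $x$ of degree less than $k$.
\end{proof}

\boldSection{4}{$\Rank(k)\land\Columns(k-1)\implies\Columns(k)$}

In this section and the next, we put
\[\delta=p^{-2r-1}\qquad\text{and}\qquad t=9r+5.\]
Then $2\delta\leq2p^r\delta\leq p^{-r}$ and $2p^{r-t}\leq\delta^4$. Both sections rest on the following splitting of the linear combinations of components of a map.

\begin{lemma}\label{lower}
Assume \Rank($k$), and let $g\colon V\times V'\to\F^r$ have degree at most $k$. Then there are a subspace $\Lambda\leq\F^r$ and a map $g^*$ on $V\times V'$, of degree less than $k$ with $\poly(r)$ components, such that the following hold.
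\begin{itemize}
\item[\textbf{(i)}] For $\lambda\in\Lambda$, the polynomial $\lambda\cdot\big(g(x,y)-g(x,0)\big)$ is a function of $g^*(x,y)$.
\item[\textbf{(ii)}] For $h\in(V')^t$, define
\[\sigma_h(x,y)=\max_{\lambda\notin\Lambda}\Big|\ex_{a\in\F^t}\chi\big(\lambda\cdot g(x,y+a\cdot h)\big)\Big|,\]
with $\sigma_h=0$ if $\Lambda=\F^r$. Then $\ex_{x,y,h}\sigma_h(x,y)\leq\delta^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta_\lambda(x)=\ex_y\chi(\lambda\cdot g(x,y))$. Call $\lambda$ \emph{large} if $\ex_x|\beta_\lambda(x)|^2\geq p^{-t}$. Let $\Lambda$ be the span of the large vectors, and choose a basis of $\Lambda$ consisting of large vectors.

For a large $\lambda$, the polynomial $\lambda\cdot(g(x,y)-g(x,y'))$ on $V\times V'\times V'$ has bias $\ex_x|\beta_\lambda(x)|^2\geq p^{-t}$. By \Rank($k$), it is a function of $\poly(r)$ polynomials of degree less than $k$. Set $y'=0$ in these polynomials, and let $g^*$ list them for all vectors of the basis. This gives \textbf{(i)}.

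No vector outside $\Lambda$ is large. Applying Lemma~\ref{variance} for each $x$ and summing over $\lambda\notin\Lambda$, we get $\ex_{x,y,h}\sigma_h(x,y)^2\leq2p^{r-t}\leq\delta^4$. The Cauchy--Schwarz inequality gives \textbf{(ii)}.
\end{proof}

Identify $V'$ with $\{0\}\times V'$. By~\eqref{phase}, $\sigma_h(x,y)$ is a function of $\partial_hg(x,y)$, and this function does not depend on $h$.

\begin{proof}[Proof of \Columns($k$)]
Apply Lemma~\ref{lower}, keeping the notation $\beta_\lambda$ from its proof. Fix $h$ such that $\psi(x)=\ex_y\sigma_h(x,y)$ has mean at most $\delta^2$. The map $g'=(g^*,\partial_hg)$ has degree less than $k$ and $\poly(r)$ components. Apply \Columns($k-1$) to $g'$ with error $\delta$, to get a map $\phi'$ and an exceptional set $B'$. Since $\sigma_h$ is a function of $g'$ with values in $[0,1]$, the function $\psi$ varies by at most $\delta$ on each layer of $\phi'$ outside $B'$.

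Let $B$ be the union of $B'$ and the other layers of $\phi'$ that contain a point with $\psi>2\delta$. On the latter layers $\psi>\delta$ everywhere, so they have total density at most $\delta$ by Markov's inequality. Hence $B$ has density at most $2\delta\leq p^{-r}$. Put $\phi(x)=(\phi'(x),g(x,0))$, so that $B$ is a union of layers of $\phi$.

Let $x,x'\notin B$ satisfy $\phi(x)=\phi(x')$. Then the distributions of $g'(x,\cdot)$ and $g'(x',\cdot)$ are $\delta$-close, and $g(x,0)=g(x',0)$. For $\lambda\in\Lambda$, property \textbf{(i)} gives $|\beta_\lambda(x)-\beta_\lambda(x')|\leq2\delta$. For $\lambda\notin\Lambda$, we have
\[|\beta_\lambda(x)|=\Big|\ex_y\ex_a\chi\big(\lambda\cdot g(x,y+a\cdot h)\big)\Big|\leq\psi(x)\leq2\delta,\]
and likewise for $x'$. Thus $|\beta_\lambda(x)-\beta_\lambda(x')|\leq4\delta$ for all $\lambda$. The distributions of $g(x,\cdot)$ and $g(x',\cdot)$ are therefore $2p^r\delta$-close, and $2p^r\delta\leq p^{-r}$.
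\end{proof}

\boldSection{5}{$\Rank(k)\land\Columns(k)\land\Sample(k-1)\implies\Sample(k)$}

\begin{proof}
Let $f\colon V\to\F^r$ have degree at most $k$. Apply Lemma~\ref{lower} to $f$, regarded as a map on $\{0\}\times V$. We get a subspace $\Lambda$ and a map $f^*$ of degree less than $k$, with $\poly(r)$ components, such that $\lambda\cdot f$ is a function of $f^*$ for every $\lambda\in\Lambda$. Moreover, if
\[\sigma_h(x)=\max_{\lambda\notin\Lambda}\Big|\ex_a\chi\big(\lambda\cdot f(x+a\cdot h)\big)\Big|\qquad\text{and}\qquad\psi(h)=\ex_x\sigma_h(x),\]
then $\ex_h\psi(h)\leq\delta^2$. In particular, $|\ex_x\chi(\lambda\cdot f(x))|\leq\delta^2$ for $\lambda\notin\Lambda$.

We need a \emph{sparse} $h$ for which $\psi(h)$ is small. Apply \Columns($k$) with error $\delta$ to the map $(h,x)\mapsto\partial_hf(x)$ on $V^t\times V$. We get a map $\phi$ on $V^t$ and an exceptional set $B\subset V^t$. Both $B$ and $\{\psi>\delta\}$ have density at most $\delta<1/2$, so there is $h^0\notin B$ with $\psi(h^0)\leq\delta$. Since $\sigma_h(x)$ is a fixed function of $\partial_hf(x)$ with values in $[0,1]$, we have $\psi\leq2\delta$ on the whole layer of $\phi$ through $h^0$. By Lemma~\ref{basic}\textbf{(ii)}, this layer contains a point $h=(h_1,\dots,h_t)$ with $\poly(r)$ non-zero coordinates. Fix this $h$.

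The map $(f^*,\partial_hf)$ on $V$ has degree less than $k$ and $\poly(r)$ components. By \Sample($k-1$), it has a $\delta$-sampler of size $\poly(r)$. Add to it the supports of $h_1,\dots,h_t$, and call the resulting $\delta$-sampler $X$.

Let $x\in V$ be arbitrary. For $\lambda\in\Lambda$, the means of $\chi(\lambda\cdot f)$ on $x+V_X$ and on $V$ differ by at most $2\delta$, because $\lambda\cdot f$ is a function of $f^*$. For $\lambda\notin\Lambda$, we use the fact that every $a\cdot h$ lies in $V_X$, which gives
\[\Big|\ex_{u\in V_X}\chi\big(\lambda\cdot f(x+u)\big)\Big|\leq\ex_{u\in V_X}\sigma_h(x+u)\leq\psi(h)+\delta\leq3\delta.\]
So for every $\lambda$ the two means differ by at most $4\delta$. Since $2p^r\delta\leq p^{-r}$, the set $X$ is a $p^{-r}$-sampler for $f$.
\end{proof}

This closes the induction, and Theorems~\ref{sample}, \ref{rank} and~\ref{columns} hold for all $k$.

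\boldSection{6}{$\Sample\implies\Weak$}

\begin{proof}
Let $\ell$ be the least positive integer with $q=p^\ell\geq1/\alpha$. We first write each $\mu_i$ as an average of images of the uniform distribution on $\F^\ell$ under surjections onto $S_i$.

Partition $[0,1)$ into half-open intervals $I_c$, $c\in S_i$, of lengths $\mu_i(c)$. Label the points of $\F^\ell$ by $0,1,\dots,q-1$, and choose $\xi$ uniformly from $[0,1/q)$. Define $\theta_i\colon\F^\ell\to S_i$ by letting $\theta_i(j)=c$ when $\xi+j/q\in I_c$. Every interval has length at least $1/q$, so $\theta_i$ is always surjective. If $j$ is also chosen uniformly, then $\xi+j/q$ is uniform on $[0,1)$, so $\theta_i(j)$ has distribution $\mu_i$.

Choose the maps $\theta_i$ independently, and let $\theta\colon V=(\F^\ell)^n\to\Omega$ be their product. Then $\ex_\theta\ex_{v\in V}\chi(P(\theta(v)))=\ex_{x\sim\mu}\chi(P(x))$. Hence we may fix $\theta$ such that
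\[b=\ex_{v\in V}\chi\big(P(\theta(v))\big)\qquad\text{satisfies}\qquad|b|\geq p^{-r}.\]
The function $P\circ\theta$ is a sum of functions that each depend on at most $d\ell$ coordinates of $V$. It is therefore a polynomial of degree at most $k=d\ell(p-1)$. By \Sample($k$), it has a $p^{-r-2}$-sampler of size $\poly(r)$. After enlarging the sampler, we may assume that it is the union of the blocks $\F^\ell$ indexed by a set $X\subset[n]$, where $|X|=\poly(r)$.

Let $\nu$ be the image on $\Omega_X$ of the uniform distribution on these blocks. Since the maps $\theta_i$ are surjective, every $y\in\Omega_{[n]\setminus X}$ arises from some setting of the other blocks. Hence
\[\big(\forall y\in\Omega_{[n]\setminus X}\big)\qquad\Big|\ex_{u\sim\nu}\chi\big(P(u,y)\big)-b\Big|\leq2p^{-r-2}.\]
If $P(\cdot,y)-P(\cdot,y')$ is a constant $c$, it follows that $|b|\,|\chi(c)-1|\leq4p^{-r-2}$. For $c\neq0$ the left-hand side is at least $4p^{-r-1}$. Thus $c=0$.
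\end{proof}

\boldSection{7}{$\Weak\implies\Strong$}

Translating the variables changes neither degrees nor ranks, so we may arrange that $0\in\Omega$. For $X\subset[n]$ and a function $F\colon\Omega\to\F$, we expand its reduced polynomial as
\[F(u,y)=\sum_Mu^MF_M(y),\qquad\text{where}\quad\deg F_M\leq\deg F-|M|.\]
The coefficient with $M=0$ is $F(0,y)$. For a function $H$ on $\Omega_X$, we write $[u^L]H$ for the coefficient of $u^L$ in its reduced polynomial. This is linear in $H$, and it vanishes when $\deg H<|L|$.

\begin{proof}[Proof of Theorem~\ref{null}]
Translate so that the variety $Z$ in question contains $0$. Let $E$ be the space of functions on $\Omega$ spanned by its defining polynomials. Thus $\dim E\leq r$, and every element of $E$ vanishes at $0$. We use induction on $s$, for all grids at once. If $s=0$, then $Z=\Omega$ and $P$ has rank $0$. Assume that $s\geq1$.

For $X\subset[n]$, let $\mathcal{L}_X$ be the list of polynomials $F_M(y)-F_M(0)$, where $F$ runs over a fixed basis of $E$ and $0<|M|\leq s$. There are at most $r(|X|+1)^s$ of them. They have degree less than $s$ and vanish at $0$. If they all vanish at $y$, then
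\begin{equation}\label{split}
F(u,y)=F(u,0)+F(0,y)\qquad\text{for all }F\in E\text{ and }u\in\Omega_X.
\end{equation}

We build a subspace $\Gamma\leq E$, a set $X^*\subset[n]$, and a list $\mathcal{L}$ of polynomials of degree less than $s$ that vanish at $0$. We maintain the following property.
\begin{itemize}
\item[$(*)$] If $x\in\Omega$ is zero on $X^*$ and all of $\mathcal{L}$ vanishes at $x$, then all of $\Gamma$ vanishes at $x$.
\end{itemize}
At the start, $\Gamma=\{0\}$, and $X^*$ and $\mathcal{L}$ are empty.

At a given stage, let $\rho_1,\dots,\rho_m$ be a basis of a complement of $\Gamma$ in $E$. Let $G=\prod_\gamma(1-\gamma^{p-1})$, where $\gamma$ runs over a basis of $\Gamma$. This is the indicator function of the common zero set of $\Gamma$, so $G(0)=1$. Its degree $K$ is at most $s(p-1)\dim\Gamma$. Note that $G$ does not involve $\mathcal{L}$; this is what keeps the bounds polynomial.

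For $e\in\{0,\dots,p-1\}^m$ we have $\deg(G\rho^e)\leq K+s|e|\leq rs(p-1)$. Call $e$ \emph{full} if $\deg(G\rho^e)=K+s|e|$. The zero vector is full.

Once a set $X$ has been chosen, write $\bar G(u)=G(u,0)$ and $\bar\rho(u)=\rho(u,0)$. Call $y$ \emph{admissible} if all of $\mathcal{L}_X$ vanishes at $y$ and all of $\Gamma$ vanishes at $(0,y)$. By~\eqref{split}, for admissible $y$ and all $u\in\Omega_X$,
\begin{equation}\label{adm}
G(u,y)=\bar G(u)\qquad\text{and}\qquad\rho(u,y)=\bar\rho(u)+\tau,\qquad\text{where }\tau=\rho(0,y)\in\F^m.
\end{equation}

\medskip
\noindent\textbf{Case 1: some $e$ is not full.} Take such an $e$ with $|e|$ minimal, and take $j$ with $e_j\geq1$. Write $1_i$ for the $i$th unit vector. Since $e-1_j$ is full, $G\rho^{e-1_j}$ contains a monomial $x^L$ of degree $K+s(|e|-1)$. Let $X$ be the set of variables that occur in $x^L$, and put
\[Q(y)=(G\rho^e)_L(y).\]
Since $e$ is not full, $\deg Q<s$. For admissible $y$, equation~\eqref{adm} gives $Q(y)=[u^L]\big(\bar G\,(\bar\rho+\tau)^e\big)$. Expand this in powers of $\tau$. The terms of order at least two in $\tau$ have degree at most $K+s(|e|-2)<|L|$ in $u$, so they contribute nothing. Hence
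\[Q(y)-Q(0)=\sum_{i\colon e_i\geq1}c_i\,\rho_i(0,y),\qquad\text{where }c_i=e_i\,[u^L]\big(\bar G\bar\rho^{\,e-1_i}\big).\]
We have $c_j\neq0$, by the choice of $L$ and because $1\leq e_j<p$. So $\sum_ic_i\rho_i\notin\Gamma$.

Adjoin $\sum_ic_i\rho_i$ to $\Gamma$, add $X$ to $X^*$, and add $\mathcal{L}_X$ and $Q-Q(0)$ to $\mathcal{L}$. The last display shows that $(*)$ is preserved. We now go on to the next stage. As $\dim\Gamma$ has increased, Case 1 occurs at most $r$ times.

\medskip
\noindent\textbf{Case 2: every $e$ is full.} Take $e=(p-1,\dots,p-1)$, where we allow $m=0$. Let $x^L$ be a monomial of $G\rho^e$ of degree $K+s(p-1)m$, and let $X$ be the set of variables that occur in it. For $\tau\in\F^m$, expand
\[\bar G(u)\prod_{i\in[m]}\Big(1-\big(\bar\rho_i(u)+\tau_i\big)^{p-1}\Big)=\sum_\beta\tau^\beta H_\beta(u),\]
where $\beta$ runs over $\{0,\dots,p-1\}^m$. Then $\deg H_\beta\leq|L|-s|\beta|$. Also, $H_0$ differs from $(-1)^m\bar G\bar\rho^{\,e}$ by terms of degree less than $|L|$, so $[u^L]H_0\neq0$.

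Let $y$ be admissible and let $\tau=\rho(0,y)$. By~\eqref{adm}, the function just expanded is the indicator of $\{u\colon(u,y)\in Z\}$. Its product with $P(u,y)$ is therefore zero on $\Omega_X$. Taking the coefficient of $u^L$, we obtain
\begin{equation}\label{key}
\sum_{M,\beta}P_M(y)\,\rho(0,y)^\beta\,[u^L]\big(u^MH_\beta\big)=0.
\end{equation}
Only the terms with $|M|\geq s|\beta|$ can be non-zero, and they are of three kinds.
\begin{itemize}
\item The term with $M=0$ and $\beta=0$ is a non-zero multiple of $P(0,y)$.
\item The terms with $M\neq0$ and $\beta=0$ have degree less than $d$.
\item Each term with $\beta\neq0$ is the product of some $\rho_i(0,y)$ and a polynomial of degree at most $d-|M|+s(|\beta|-1)\leq d-s$.
\end{itemize}
Thus~\eqref{key} provides polynomials $R_1,\dots,R_m$ of degree at most $d-s$, and $P'$ of degree less than $d$, such that
\[P_1=P-\sum_{i\in[m]}\rho_iR_i-P'\]
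vanishes at $(0,y)$ for every admissible $y$. Add $X$ to $X^*$, add $\mathcal{L}_X$ to $\mathcal{L}$, and stop.

\medskip
There were at most $r+1$ stages, and $|X|\leq rs(p-1)$ in each. So $X^*$ and $\mathcal{L}$ have size $\poly(r)$. Let $\Omega'$ be the grid of points of $\Omega$ that are zero on $X^*$. By $(*)$, the polynomial $P_1$ vanishes on the variety in $\Omega'$ defined by $\mathcal{L}$. This variety contains $0$, and its equations have degree at most $s-1$. The induction hypothesis gives $\rk_{d,\Omega'}(P_1)\leq\poly(r)$.

Setting the variables in $X^*$ to zero changes $P_1$ by a sum $\sum_{i\in X^*}x_iT_i$ with $\deg T_i\leq d-1$. Therefore
\[\rk_{d,\Omega}(P)\leq m+1+|X^*|+\rk_{d,\Omega'}(P_1)\leq\poly(r).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{strong}]
Let $r=\lceil\log_p(p/\epsilon)\rceil$, and translate so that $0\in\Omega$. Each monomial of $P$ involves at most $d$ variables, so Theorem~\ref{weak} applies and gives a set $X$ of size $\poly(r)$. Consider the variety
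\[Z=\big\{(u,y)\in\Omega\colon u=0\text{ and }P_M(y)=P_M(0)\text{ whenever }0<|M|\leq d\big\}.\]
It contains $0$, and it is defined by $\poly(r)$ polynomials of degree at most $d-1$. If $(0,y)\in Z$, then $P(\cdot,y)-P(\cdot,0)$ is constant on $\Omega_X$, and hence zero by Theorem~\ref{weak}. Thus $P-P(0)$ vanishes on $Z$. Theorem~\ref{null} with $s=d-1$ now gives $\rk_{d,\Omega}(P)\leq\poly(r)$, as required.
\end{proof}

\end{document}
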